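\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[]{The optimal lower rate for the derivative at the singular value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $f(z)=z^d+c$ has no attracting cycle of period at most $n$,
then $|Df^n(c)|\ge (n+1)^{-2}$. The same inequality holds at the singular value
of an exponential map. The exponent $2$ is optimal for every degree and for the
exponential family. This replaces the subexponential bound of Levin, Przytycki
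and Shen by a sharp power law which is uniform in the parameter and in the degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results.}
Levin, Przytycki and Shen~\cite{LPS} proved that a unicritical polynomial or an
exponential map without attracting cycles has a non-negative lower Lyapunov
exponent at its singular value. In other words, the derivative along the singular
orbit is at least $e^{-o(n)}$. This derivative can tend to zero, and it is natural
to ask how fast. Our first two results give the answer. Throughout, cycles lie in
$\C$, and superattracting cycles count as attracting.

\begin{theorem}\label{uni}
Let $f(z)=z^d+c$ with $d\ge2$, $c\in\C$, and let $n\ge1$. If $f$ has no attracting
cycle of period at most $n$, then
$$|Df^n(c)|\ge\frac1{(n+1)^2}.$$
\end{theorem}

\begin{theorem}\label{theo:exp}
Let $E(z)=ae^z$ with $a\ne0$, and let $n\ge1$. If $E$ has no attracting cycle of
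period at most $n$, then
$$|DE^n(0)|\ge\frac1{(n+1)^2}.$$
\end{theorem}

In both families every attracting cycle attracts the singular value. So under the
hypotheses of Theorems~1.1 and~1.2 of~\cite{LPS}, these inequalities hold for all $n$.

Both theorems come from the next one, which also locates the cycle. We write $\rho_U$
for the hyperbolic distance (of curvature $-1$) in a domain $U$, and put
\begin{equation}\label{epsk}
\eps_1=\frac35,\qquad \eps_2=\frac8{15},\qquad \eps_k=\frac5{2k+5}\quad(k\ge3).
\end{equation}

\begin{theorem}\label{thm:main}
Let $f(z)=z^d+c$ and suppose $|Df^n(c)|<(n+1)^{-2}$. Then $f$ has an attracting cycle
of period $p\le n$. Let $\lambda$ be its multiplier, $U$ the component of its immediate
basin containing $c$, and $\alpha$ the point of the cycle in $U$. Then, with
$k=\lfloor n/p\rfloor$,
$$|\lambda|^2<1-\eps_k\qquad\text{and}\qquad e^{-2\rho_U(c,\alpha)}>\eps_k.$$
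\end{theorem}

The proof occupies Sections~\ref{main} and~\ref{disk}. In the opposite direction, we have

\begin{theorem}\label{thm:sharp}
Let $d\ge2$ and $c=(d-1)d^{-d/(d-1)}$. Then $f(z)=z^d+c$ has no attracting cycle and
$|Df^n(c)|=O(n^{-2})$. The same is true for $E(z)=e^{z-1}$ and $|DE^n(0)|$.
\end{theorem}

Theorems~\ref{theo:exp} and~\ref{thm:sharp} are proved in Section~\ref{exp}.

\subsection{On other classes of maps}
With several critical values the lower exponent can be negative even if all cycles
repel, see~\cite[Section 1.2]{LPS}. Theorem~1.3 of~\cite{LPS} gives a non-negative
exponent for a class $\mathcal U$ of coverings $V\to V'$ with one singular value.
Our argument uses the whole parameter plane of a family, and we obtain no rate for a
general map of that class. See Remark~\ref{mobius}.

\subsection{On methods of the proof}
The proof in~\cite{LPS} pulls back disks along the critical orbit of one fixed map.
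We vary the parameter instead. The function $c\mapsto Df^n(c)$ is a polynomial which
vanishes only at superattracting parameters. By the minimum principle it suffices to
estimate it for maps which \emph{do} have an attracting cycle, of period $p\le n$ and
with a multiplier of a modulus that we may choose. Write $n=kp+j$ with $0\le j<p$.
For a suitable modulus, the Koebe theorem in the basin and an estimate for Blaschke
products give
$$|Df^n(c)|\ge (k+1)^{-2}|Df^j(c)|.$$
As $(k+1)(j+1)\le n+1$, we can argue by induction on $n$.

The inductive step may be used about $\log_2n$ times, so the loss of any constant
factor in it would change the exponent. This is why Section~\ref{disk} keeps track of
constants. For $k\le9$ it ends with the evaluation of explicit elementary expressions.

The minimum principle in the parameter, together with the Blaschke model of the basin,
was used earlier by Krieger~\cite[Section 6]{K} to bound $|f^n(0)|$ from below away
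from the centers of hyperbolic components.

\subsection{Some motivations and historical remarks.}
Przytycki~\cite{P} showed that invariant probability measures on the Julia set of a
rational map have non-negative exponents. Non-negativity at the critical value is due
to Nowicki and Sands~\cite{NS} for S-unimodal maps and to~\cite{LPS} in the complex
case. Ji and Shen~\cite{JS} extended the subexponential estimates to attracting skew
products. The closest quantitative result known to us is due to Weinstein~\cite{W}.
For bounded orbits which stay away from the singular values and are not attracted to an
attracting cycle, he obtained the lower bound $\exp(-Cn^{\beta})$ for every $\beta>4/5$.
That bound does not cover a recurrent critical orbit. We know of no earlier power bound
valid for all non-hyperbolic parameters, even for $d=2$.

The exponent $2$ was suggested to us by the growth gap of Polterovich and
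Sodin~\cite{PS}: derivatives of the iterates of a $C^2$ diffeomorphism of an interval
grow either exponentially or at most quadratically. Their method is not used here.

\section{Proof of Theorem~\ref{thm:main}}\label{main}

Write $\rho=\rho_\D$, so that $e^{\rho(0,\zeta)}=(1+|\zeta|)/(1-|\zeta|)$. For a
holomorphic map $B:\D\to\D$ let
$$\sigma(\zeta)=|B'(\zeta)|\,\frac{1-|\zeta|^2}{1-|B(\zeta)|^2}.$$
We call $B$ a \emph{model map} of degree $d\ge2$ if $B(\zeta)=M(\zeta)^d$, where $M$ is
an automorphism of $\D$. Its only critical value is $0$. If $|M(\zeta)|=e^{-u}$, then
$\sigma(\zeta)=d\sinh u/\sinh du$ and $e^{-\rho(0,B(\zeta))}=\tanh(du/2)$. Hence
\begin{equation}\label{Sd}
\sigma(\zeta)=S_d\bigl(e^{-2\rho(0,B(\zeta))}\bigr),\qquad\text{where}\quad
S_d\Bigl(\tanh^2\frac{du}2\Bigr)=\frac{d\sinh u}{\sinh du}.
\end{equation}
The function $S_d$ is a decreasing bijection of $(0,1]$ onto $[0,1)$. Since
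$du\le d\sinh u\le2\sinh(du/2)$, we have
\begin{equation}\label{S}
S(x):=(1-x)\frac{\artanh\sqrt x}{\sqrt x}\le S_d(x)\le\sqrt{1-x}.
\end{equation}
For a model map put
$$b_m=B^m(0),\qquad Y_m=e^{2\rho(0,b_m)},\qquad
P_m=\prod_{i=0}^{m-1}\sigma(b_i)=\frac{|DB^m(0)|}{1-|b_m|^2}.$$

The proof rests on two lemmas. The first is proved in the next section.

\begin{lemma}\label{lem:disk}
Let $k\ge1$ and let $B$ be a model map, of any degree, with a fixed point $\alpha\in\D$
such that $e^{-2\rho(0,\alpha)}=\eps_k$. Then $P_k/Y_k\ge(k+1)^{-2}$.
\end{lemma}

\begin{lemma}\label{lem:step}
Let $f(z)=z^d+c$ have an attracting cycle of period $p$, with $\lambda,U,\alpha$ as in
Theorem~\ref{thm:main}. Then
\begin{equation}\label{mult}
|\lambda|=S_d\bigl(e^{-2\rho_U(c,\alpha)}\bigr).
\end{equation}
If $|\lambda|=S_d(\eps_k)$ for some $k\ge1$, then
$$|Df^{kp+j}(c)|\ge\frac{|Df^j(c)|}{(k+1)^2}\qquad\text{for }0\le j<p.$$
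\end{lemma}

\begin{proof}
The immediate basin consists of $p$ disjoint simply connected domains
$U,f(U),\dots,f^{p-1}(U)$, and it contains the critical point (see~\cite{M}). Thus
$0\in f^{p-1}(U)$, the map $f^j$ is univalent on $U$ for $j<p$, and $f^p:U\to U$ is
proper of degree $d$, with a single preimage of $c$. Let $\Phi:\D\to U$ be conformal
with $\Phi(0)=c$. Then $B=\Phi^{-1}\circ f^p\circ\Phi$ is a model map.
Formula~\eqref{Sd} at its fixed point gives~\eqref{mult}.

The map $h=f^j\circ\Phi$ is univalent in $\D$, and $f^{kp+j}\circ\Phi=h\circ B^k$.
By the Koebe distortion theorem,
$$\left|\frac{Df^{kp+j}(c)}{Df^j(c)}\right|
=|DB^k(0)|\left|\frac{h'(b_k)}{h'(0)}\right|
\ge|DB^k(0)|\,\frac{1-|b_k|}{(1+|b_k|)^3}=\frac{P_k}{Y_k}.$$
If $|\lambda|=S_d(\eps_k)$, then $e^{-2\rho_U(c,\alpha)}=\eps_k$ by~\eqref{mult}, and
Lemma~\ref{lem:disk} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
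Write $f_c(z)=z^d+c$ and
$$\Delta_n(c)=Df_c^n(c)=d^n\prod_{i=1}^{n}f_c^i(0)^{d-1}.$$
We use induction on $n$. For $n=0$ the hypothesis never holds. Let $n\ge1$, and let
$\Omega$ be a component of $\{c:|\Delta_n(c)|<(n+1)^{-2}\}$. Since $\Delta_n$ is a
non-constant polynomial, $\Omega$ is bounded and, by the minimum principle, contains a
zero $c_*$ of $\Delta_n$. Then $0$ is periodic for $f_{c_*}$, of some period $p\le n$.
Write $n=kp+j$ with $k\ge1$ and $0\le j<p$, and put $r=S_d(\eps_k)\in(0,1)$.

\medskip
{\bf Claim 1.} For $c\in\Omega$, the map $f_c$ has no cycle of period $p$ with a
multiplier of modulus $r$.

\begin{proof}[Proof of Claim 1]
Such a cycle would be the only attracting cycle of $f_c$. As $j<p$, the induction
hypothesis would give $|\Delta_j(c)|\ge(j+1)^{-2}$. We have
$(k+1)(j+1)\le kp+j+1=n+1$, so Lemma~\ref{lem:step} would give
$|\Delta_n(c)|\ge(n+1)^{-2}$, which is false in $\Omega$.
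\end{proof}

Let $\Omega'$ be the set of $c\in\Omega$ for which $f_c$ has a cycle of period $p$ with a
multiplier of modulus less than $r$. It is open and contains $c_*$. Suppose that
$c_i\in\Omega'$ and $c_i\to c\in\Omega$. The corresponding periodic points are bounded,
so a subsequence converges to a point $\alpha$ with $f_c^p(\alpha)=\alpha$ and
$|Df_c^p(\alpha)|\le r<1$. For large $i$, the map $f_{c_i}^p$ has only one fixed point
near $\alpha$, namely the continuation of $\alpha$. Hence the period of $\alpha$ is
exactly $p$, and $c\in\Omega'$ by Claim~1.

Therefore $\Omega'=\Omega$. The two inequalities of the theorem follow from
$|\lambda|<S_d(\eps_k)$, by~\eqref{S} and~\eqref{mult}.
\end{proof}

Theorem~\ref{uni} is contained in Theorem~\ref{thm:main}.

\section{Contraction along the critical orbit in the disk}\label{disk}

Here we prove Lemma~\ref{lem:disk}. The derivative $P_k$ is small only if the orbit often
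passes near the critical point. We show that if this happens at two times $m$ and $k-m$,
then $Y_k$ cannot be large.

We begin with the function $S$ of~\eqref{S}. Multiplying power series gives
$$S(x)=1-\frac23x-R(x),\qquad R(x)=\sum_{i\ge2}\frac{2x^i}{4i^2-1}.$$
So $S$ decreases from $1$ to $0$ on $[0,1]$. For $0\le x<1$ put
$$\gamma(x)=\frac{1-\frac23x}{S(x)}.$$

\begin{lemma}\label{lem:S}
The following hold.
\begin{enumerate}
\item[(a)] $\frac14(1+S(x))^2\le1-\frac23x$ for $0\le x\le1$.
\item[(b)] $\gamma$ is increasing and convex, and $\log\gamma(x)$ is an increasing convex
function of $\ell=-\log(1-\frac23x)$.
\item[(c)] If $0\le x\le15/23$ and $0\le\eps\le1/5$, then
$$\log\gamma(x)\le\frac3{10}\cdot\frac{x(x-\eps)}{1-\frac23x}+\frac{\eps^2}4.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $2\sqrt{1-\frac23x}-1=1-\sum_{i\ge1}\frac2{2i-1}\binom{2i}i6^{-i}x^i$. It is
enough to check that $(2i+1)\binom{2i}i6^{-i}\le1$. This is an equality for $i=1$, and the
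ratio of consecutive terms is $(2i+3)/(3i+3)<1$.

(b) Write $\gamma=1/(1-y)$ with $y=R(x)/(1-\frac23x)$. The Taylor coefficients of $y$,
hence those of $\gamma$, are non-negative. Moreover $dy/d\ell=\frac32R'(x)+y$ is
non-negative and increasing. So $y$ and $\log\gamma=-\log(1-y)$ are increasing and convex
in $\ell$.

(c) The function
$$C(x)=\frac{(1-\frac23x)\log\gamma(x)}{x^2}
=\frac1{x^2}\sum_{i\ge1}\frac{R(x)^i}{i\,(1-\frac23x)^{i-1}}$$
has non-negative Taylor coefficients, so it is convex. Also $C(0)=2/15$, and
$\gamma(15/23)<1.172$ gives $C(15/23)<0.211$. Hence $C(x)\le\frac2{15}+\frac3{25}x$ on
$[0,15/23]$, and it suffices to show that
$$Q(x,\eps)=\Bigl(\frac16-\frac{3x}{25}\Bigr)x^2-\frac3{10}x\eps
+\frac14\Bigl(1-\frac{2x}3\Bigr)\eps^2\ge0.$$
For $x\le3/8$ this follows from $(\frac16-\frac{3x}{25})(1-\frac{2x}3)>(\frac3{10})^2$.
For $x\ge3/8$ the function $Q$ decreases in $\eps\in[0,1/5]$, and
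$$Q(x,1/5)=-\tfrac3{25}x^3+\tfrac16x^2-\tfrac1{15}x+\tfrac1{100}.$$
The derivative of this cubic is concave and positive at $3/8$. So its minimum on
$[3/8,15/23]$ is at an endpoint, and both endpoint values exceed $0.002$.
\end{proof}

The next lemma is a form of the Schwarz lemma.

\begin{lemma}\label{lem:schwarz}
For a holomorphic map $B:\D\to\D$ and $\zeta,\zeta'\in\D$,
$$e^{2\rho(B(\zeta),B(\zeta'))}-1\le
\Bigl(\frac{1+\sigma(\zeta)}2\Bigr)^2\bigl(e^{2\rho(\zeta,\zeta')}-1\bigr).$$
\end{lemma}

\begin{proof}
We may assume $\zeta=B(\zeta)=0$. Put $t=|\zeta'|$ and $s=|B'(0)|$. The Schwarz--Pick lemma
for $B(z)/z$ gives $|B(\zeta')|\le t(t+s)/(1+st)$. Since
$e^{2\rho(0,z)}-1=4|z|/(1-|z|)^2$, the left hand side is at most
$$\frac{4t}{(1-t)^2}\cdot\frac{(t+s)(1+st)}{(1+t)^2}.$$
By the inequality of the means, $(t+s)(1+st)\le\frac14(1+s)^2(1+t)^2$.
\end{proof}

From now on fix $k\ge1$, and put $\eps=\eps_k$, $\delta=2\eps/3$ and
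$$\theta_m=\frac{1-(1-\eps)(1-\delta)^m}{\eps},\qquad
\eta_m=\prod_{i=1}^m\gamma(1/\theta_i).$$
Thus $\theta_0=\eta_0=1$, the sequence $\theta_m$ increases to $1/\eps$, and
\begin{equation}\label{theta}
\theta_m=(1-\delta)\theta_{m-1}+\tfrac23.
\end{equation}

\begin{definition}
For a sequence $x_1,x_2,\dots$ in $[0,1]$ put
$$q_m=\prod_{i=1}^m\Bigl(1-\frac23x_i\Bigr),\qquad\Theta_m=\eps+(1-\eps)q_m,\qquad
t_m=\frac{x_m}{\Theta_m},\qquad w_m=\frac{q_m}{\Theta_m}.$$
The sequence is \emph{admissible} if $t_m\le1$ for all $m$.
\end{definition}

\begin{lemma}\label{lem:adm}
For an admissible sequence we have $x_m<1$,
\begin{equation}\label{w}
w_m=\prod_{i=1}^m(1-\delta t_i),\qquad
\frac1{\Theta_m}=\frac{1-(1-\eps)w_m}{\eps}\le\theta_m,
\end{equation}
and $\prod_{i=1}^m\gamma(x_i)\le\eta_m$.
\end{lemma}

\begin{proof}
From $1/w_m=1-\eps+\eps/q_m$ we get
$1/w_m-1/w_{m-1}=\delta x_m/q_m=\delta t_m/w_m$. This is the first formula
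in~\eqref{w}. The second is the definition of $\Theta_m$ divided by $\Theta_m$, together
with $w_m\ge(1-\delta)^m$. Hence, by~\eqref{theta},
\begin{equation}\label{major}
q_m=w_m\Theta_m\ge\frac{(1-\delta)^m}{\theta_m}
=\prod_{i=1}^m\Bigl(1-\frac2{3\theta_i}\Bigr).
\end{equation}
A subsequence of an admissible sequence is admissible, because omitting terms increases
the products $q_m$. So~\eqref{major} holds for the product over any $m$ indexes. In
particular $x_i\le1/\theta_1<1$.

Put $\ell_i=-\log(1-\frac23x_i)$ and $\bar\ell_i=-\log(1-\frac2{3\theta_i})$. We have shown
that a sum of any $s$ of the $\ell_i$ is at most $\bar\ell_1+\dots+\bar\ell_s$, and the
$\bar\ell_i$ decrease. By the Tomi\'c--Weyl inequality~\cite{MOA}, this implies
$\sum_{i\le m}\phi(\ell_i)\le\sum_{i\le m}\phi(\bar\ell_i)$ for every increasing convex
function $\phi$. Now use Lemma~\ref{lem:S}(b).
\end{proof}

For $0<\mu\le1$ define
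\begin{align*}
W(\mu)&=(1-\eps)(1-\delta)^{(k-1)/2}(1-\delta\mu)^{(k+1)/2},\\
G(\mu)&=\eta_{k-1}\,\gamma(\mu/\theta_k)\,\frac{1-\eps}{\eps^2\,W(\mu)},\qquad
F(\mu)=G(\mu)\,\frac{(1-W(1))(1-W(\mu))}{\mu}.
\end{align*}
These functions depend only on $k$. Note that $\eps\theta_k=1-W(1)$.

\begin{lemma}\label{lem:FG}
Under the assumptions of Lemma~\ref{lem:disk},
$$Y_k/P_k\le\max\{G(3/5),\,F(3/5),\,F(1)\}.$$
\end{lemma}

\begin{proof}
Define $x_m\in[0,1]$ by $S(x_m)=\sigma(b_{m-1})$. By~\eqref{Sd} and~\eqref{S},
\begin{equation}\label{xY}
x_m\le1/Y_m.
\end{equation}
Lemmas~\ref{lem:schwarz} and~\ref{lem:S}(a), applied $m$ times, give for every $\zeta\in\D$
\begin{equation}\label{contr}
e^{2\rho(b_m,B^m(\zeta))}\le1+q_m\bigl(e^{2\rho(0,\zeta)}-1\bigr).
\end{equation}
For $\zeta=\alpha$ this reads $e^{2\rho(b_m,\alpha)}\le\Theta_m/\eps$. The triangle
inequality for $0,b_m,\alpha$ then yields
\begin{equation}\label{twosided}
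1/\Theta_m\le Y_m\le\Theta_m/\eps^2.
\end{equation}
By~\eqref{xY} and~\eqref{twosided}, the sequence $(x_m)$ is admissible. Put
$$\mu=\min\{1,\theta_k/Y_k\}.$$

{\bf Claim 1.} We have $t_k\le\mu$, and $t_mt_l\le\mu$ whenever $m,l\ge1$ and $m+l=k$.

\begin{proof}[Proof of Claim 1]
By~\eqref{xY}, $t_iY_i\le1/\Theta_i$ for all $i$. With~\eqref{w} this gives
$t_kY_k\le\theta_k$. Next,~\eqref{contr} for $\zeta=b_l$ and the triangle inequality give
$Y_k\le Y_m(1-q_m+q_mY_l)$. Multiplying by $t_mt_l$ and using~\eqref{w}, we obtain
\begin{align*}
t_mt_lY_k&\le\frac{1-q_m}{\Theta_m}+\frac{w_m}{\Theta_l}
=\frac{1-w_m}{\eps}+\frac{w_m(1-(1-\eps)w_l)}{\eps}\\
&=\frac{1-(1-\eps)w_mw_l}{\eps}\le\theta_k,
\end{align*}
because $w_mw_l\ge(1-\delta)^k$. Since all $t_i\le1$, the claim follows.
\end{proof}

For $t,t'\in[0,1]$ we have $(1-\delta t)(1-\delta t')\ge(1-\delta)(1-\delta tt')$. Hence
$$w_k^2=(1-\delta t_k)^2\prod_{m=1}^{k-1}(1-\delta t_m)(1-\delta t_{k-m})
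\ge(1-\delta)^{k-1}(1-\delta\mu)^{k+1},$$
that is, $(1-\eps)w_k\ge W(\mu)$. We use this in two ways. By~\eqref{twosided},
$$\frac{Y_k}{q_k}\le\frac1{\eps^2w_k}\le\frac{1-\eps}{\eps^2W(\mu)}.$$
By $Y_k\le\theta_k/\mu$ and~\eqref{w},
$$\frac{Y_k}{q_k}\le\frac{\theta_k}{\mu}\cdot\frac{1-(1-\eps)w_k}{\eps w_k}
\le\frac{1-\eps}{\eps^2W(\mu)}\cdot\frac{(1-W(1))(1-W(\mu))}{\mu}.$$
Furthermore,
$$\frac{q_k}{P_k}=\prod_{m=1}^k\gamma(x_m)\le\eta_{k-1}\,\gamma(\mu/\theta_k).$$
For $\mu=1$ this is Lemma~\ref{lem:adm}. For $\mu<1$ it follows from the same lemma and
$x_k\le1/Y_k=\mu/\theta_k$. Altogether,
$$Y_k/P_k\le\min\{G(\mu),F(\mu)\}.$$

If $\mu\le3/5$ we are done, since $G$ increases. The function $\mu F(\mu)$ is a constant
multiple of $\gamma(\mu/\theta_k)\,(1/W(\mu)-1)$. It is convex, being a product of positive
increasing convex functions. So a bound $\mu F(\mu)\le A\mu$ which holds at $3/5$ and at $1$
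holds on $[3/5,1]$. This settles the case $\mu\ge3/5$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:disk}]
We show that $G(3/5)$, $F(3/5)$ and $F(1)$ are less than $(k+1)^2$.

For $k\le9$ we evaluate the formulas. In the table, $\theta_k$ and $\eta_{k-1}$ are rounded
to three decimals, and the next three columns are upper bounds.
$$\begin{array}{c|c|cc|ccc|c}
k&\eps_k&\theta_k&\eta_{k-1}&G(3/5)&F(3/5)&F(1)&(k+1)^2\\ \hline
1&3/5&1.267&1&3.9&3.5&3.8&4\\
2&8/15&1.512&1.343&8.8&8.7&8.8&9\\
3&5/11&1.794&1.463&15.6&15.8&15.3&16\\
4&5/13&2.111&1.490&24.3&24.3&23.1&25\\
5&1/3&2.431&1.494&34.6&34.5&32.3&36\\
6&5/17&2.752&1.489&46.5&46.2&43.1&49\\
7&5/19&3.074&1.481&60.0&59.5&55.3&64\\
8&5/21&3.397&1.472&75.1&74.4&69.0&81\\
9&5/23&3.720&1.464&91.8&90.9&84.1&100
\end{array}$$

Let $k\ge10$. Then $\eps\le1/5$ and $k\eps=\frac52(1-\eps)$. The numbers $y_m=1/\theta_m$,
$m\ge1$, lie in $[\eps,15/23]$, and~\eqref{theta} gives
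$$\frac{y_m(y_m-\eps)}{1-\frac23y_m}=\frac32(y_{m-1}-y_m),\qquad y_0=1.$$
Summing the inequality of Lemma~\ref{lem:S}(c), we get
$$\log\eta_k\le\frac9{20}(1-\eps)+\frac{k\eps^2}4
=\frac58(1-\eps)\Bigl(\frac{18}{25}+\eps\Bigr)\le\frac58\Bigl(\frac{43}{50}\Bigr)^2.$$
So $\eta_k<1.588$. Also $(1-\eps)/\eps^2=2k(2k+5)/25\le\frac{20}{121}(k+1)^2$, because
$(k-10)(8k-25)\ge0$. Therefore
\begin{equation}\label{Glarge}
G(\mu)\le0.2625\,(k+1)^2/W(\mu).
\end{equation}

It remains to estimate
\begin{align*}
W(1)&=\frac{2k}{2k+5}\Bigl(\frac{6k+5}{6k+15}\Bigr)^k,\\
W(3/5)&=\frac{2k}{2k+5}\Bigl(\frac{6k+5}{6k+15}\Bigr)^{(k-1)/2}
\Bigl(\frac{2k+3}{2k+5}\Bigr)^{(k+1)/2}.
\end{align*}
Apply $\log(u/v)\le\frac12(u-v)(1/u+1/v)$, valid for $u\ge v>0$, to each factor:
\begin{align*}
-\log W(1)&\le\frac53+\frac5{4k}-\Bigl[\frac5{3(2k+5)}+\frac{25}{6(6k+5)}\Bigr],\\
-\log W(3/5)&\le\frac43+\frac5{4k}
-\Bigl[\frac7{6(2k+5)}+\frac{55}{12(6k+5)}+\frac1{4(2k+3)}\Bigr].
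\end{align*}
Each bracket, multiplied by $k$, increases with $k$ and exceeds $1.28$ at $k=10$. Hence
$W(1)\ge e^{-5/3}$ and $W(3/5)\ge e^{-4/3}$. By~\eqref{Glarge},
\begin{align*}
G(3/5)&\le0.2625\,e^{4/3}(k+1)^2<0.996\,(k+1)^2,\\
F(3/5)&\le\tfrac53(1-e^{-5/3})(1-e^{-4/3})\,G(3/5)<G(3/5),\\
F(1)&\le0.2625\,e^{5/3}(1-e^{-5/3})^2(k+1)^2<0.92\,(k+1)^2.\qedhere
\end{align*}
\end{proof}

\section{Exponential maps and parabolic parameters}\label{exp}

We obtain the exponential family as the limit $d\to\infty$. The point is that the bounds in
Theorem~\ref{thm:main} do not depend on $d$.

\begin{proof}[Proof of Theorem~\ref{theo:exp}]
Suppose $|DE^n(0)|<(n+1)^{-2}$. The polynomials $g_d(z)=a(1+z/d)^d$ converge to $E$ locally
uniformly. Each is affinely conjugate to a map $z^d+c$ and has the critical value $0$. For
large $d$ we have $|Dg_d^n(0)|<(n+1)^{-2}$, so Theorem~\ref{thm:main} applies to $g_d$.
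Passing to a subsequence, we may assume that the period $p\le n$ does not depend on $d$.

Let $U_d\ni0$ and $\alpha_d\in U_d$ be the component and the periodic point given by that
theorem, and let $\Phi_d:\D\to U_d$ be conformal with $\Phi_d(0)=0$. There is $t<1$,
independent of $d$, such that
$$|Dg_d^p(\alpha_d)|\le t\qquad\text{and}\qquad|\Phi_d^{-1}(\alpha_d)|\le t.$$
The map $E$ has a repelling periodic point. It persists for large $d$, so there is a bounded
sequence of points $z_d\notin U_d$. The Koebe $\frac14$ theorem and the growth theorem give
$$|\alpha_d|\le|\Phi_d'(0)|\frac t{(1-t)^2}\le\frac{4|z_d|\,t}{(1-t)^2}.$$
Thus $\alpha_d$ has a limit point $\alpha\in\C$. It satisfies $E^p(\alpha)=\alpha$ and
$|DE^p(\alpha)|\le t<1$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $g$ be one of the maps in the statement and $v_0$ its singular value. Put
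$\beta=d^{-1/(d-1)}$ for the polynomial and $\beta=1$ for the exponential. Then
$g(\beta)=\beta$, $g'(\beta)=1$, and $g$ is increasing and strictly convex on $[v_0,\beta]$.
So $v_n=g^n(v_0)$ increases to $\beta$, and $g$ has no attracting cycle.

With $A=g''(\beta)/2>0$ we have $v_{n+1}-v_n\sim A(\beta-v_n)^2$. Hence
$(\beta-v_{n+1})^{-1}-(\beta-v_n)^{-1}\to A$, and $v_{n+1}-v_n\sim1/(An^2)$. By convexity,
$g'(v_i)\le(v_{i+2}-v_{i+1})/(v_{i+1}-v_i)$. Therefore
$$0<Dg^n(v_0)\le\frac{v_{n+1}-v_n}{v_1-v_0}=O(n^{-2}).\qedhere$$
\end{proof}

\section{Some applications and remarks}

An attracting cycle attracts the singular value and makes the derivative decay
exponentially. So Theorems~\ref{uni} and~\ref{theo:exp} give the following gap.

\begin{coro}\label{gap}
Let $g$ be a unicritical polynomial or an exponential map, with singular value $v$.
The following are equivalent:
\begin{enumerate}
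\item[(a)] $g$ has an attracting cycle;
\item[(b)] $|Dg^n(v)|<(n+1)^{-2}$ for some $n$;
\item[(c)] $|Dg^n(v)|\to0$ at least exponentially fast.
\end{enumerate}
\end{coro}

\begin{remark}
Smallness of $|Df^n(c)|$ serves as a heuristic test for interior points in drawings of the
Mandelbrot set, see~\cite{Ch}. Corollary~\ref{gap} supplies a threshold for which the test
is correct and detects every parameter with an attracting cycle.
\end{remark}

The next series is the Fredholm determinant of~\cite[Corollary 5.1]{LPS}, where it is shown
to converge in the unit disk. Summing the bound of Theorem~\ref{uni}, we control its growth.

\begin{coro}
If $f(z)=z^d+c$ has no attracting cycle, then
$$\left|\sum_{n\ge0}\frac{t^n}{Df^n(c)}\right|\le\frac{1+|t|}{(1-|t|)^3}
\qquad\text{for }|t|<1.$$
\end{coro}

\begin{remark}\label{mobius}
We do not claim that the constant $1$ in Theorems~\ref{uni} and~\ref{theo:exp} is the best
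one for $n\ge1$. It is attained for every $n$ by the parabolic M\"obius map $g(z)=z/(1+z)$,
viewed as a covering $\C\setminus\{-1\}\to\C\setminus\{1\}$, since $Dg^n(1)=(n+1)^{-2}$.
We leave open whether every map of the class $\mathcal U$ of~\cite{LPS}, whose singular value
is not attracted to an attracting cycle, satisfies a bound $Cn^{-2}$ with $C>0$ depending on
the map.
\end{remark}

\end{document}
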